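\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}[2]{\binom{#1}{#2}\rightarrow\binom{#1}{#2}_2}
\newcommand{\nega}[2]{\binom{#1}{#2}\nrightarrow\binom{#1}{#2}_2}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\def\qedref#1{$\qed_{\ref{#1}}$}

\title{The strong polarized relation at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\nega{\kappa^+}{\kappa}$ whenever $\kappa$ is the successor of a singular cardinal.
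Unless $0^\sharp$ exists, the same is true of every successor cardinal $\kappa>\aleph_1$.
We also prove that $\nega{\aleph_2}{\aleph_1}$ follows from $\mathfrak{b}>\aleph_1$, follows from $\mathfrak{d}\leq\aleph_2$, and holds in every proper forcing extension of a model of CH.
No restriction is placed on $2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

For infinite cardinals $\kappa\leq\lambda$, the strong polarized relation $\pos{\lambda}{\kappa}$ says that every $c:\lambda\times\kappa\rightarrow 2$ is constant on a product $A\times B$ with $A\in[\lambda]^\lambda$ and $B\in[\kappa]^\kappa$.
Our subject is the case $\lambda=\kappa^+$.

Erd\H{o}s, Hajnal and Rado \cite{EHR} refuted this relation under $2^\kappa=\kappa^+$.
When $2^\kappa$ is larger the relation may hold.
It follows from ${\rm MA}_{\aleph_1}$ at $\kappa=\aleph_0$, see \cite{La}, and Garti and Shelah forced it at supercompact cardinals \cite{GS2} and at singular limits of measurable cardinals \cite{GS1}.
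At a successor cardinal $\kappa$, in contrast, no model of ZFC is known in which it holds, and it has not been refuted in ZFC at any such $\kappa$.
The case $\kappa=\aleph_1$ is a variant of \cite[Question 27]{EH}.
The problem is the starting point of \cite{G1}, and it is the closing question of the recent \cite{G2}.

The closest earlier results are the following.
Prikry \cite{Pr} forced a strong counterexample at $\aleph_1$, and Garti \cite{G1} derived one from the generalized Martin's axiom.
In \cite{G2} it is shown that the three-dimensional relation at $\mu^{++},\mu^+,\mu$ fails for every uncountable $\mu$.
That argument turns a coloring of pairs with $\mu$ colors into a coloring of triples with two colors.
Here we must reach two colors without a third coordinate.
Our first theorem settles the problem for one of the two kinds of successor cardinals.

\begin{theorem}
\label{thmsing} If $\mu$ is singular then $\nega{\mu^{++}}{\mu^+}$. \newline
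In particular, $\nega{\aleph_{\omega+2}}{\aleph_{\omega+1}}$ is a theorem of ZFC.
\end{theorem}

For the other kind we need a definition.
An inner model $W$ of ZFC will be called \emph{$\mu$-adequate} if it contains only $\mu^+$ many bounded subsets of $\mu^+$, and $W\cap[\gamma]^{\leq\mu}$ is stationary in $[\gamma]^{\leq\mu}$ whenever $\mu^+\leq\gamma<\mu^{++}$.
All cardinals in this definition are computed in $V$.

\begin{theorem}
\label{thmreg} Let $\mu$ be regular. Each of the following implies $\nega{\mu^{++}}{\mu^+}$:
\begin{enumerate}
\item [$(\aleph)$] $2^\mu\leq\mu^{++}$.
\item [$(\beth)$] $\mathfrak{d}_\mu=\mu^+$ or $\mathfrak{b}_\mu>\mu^{++}$.
\item [$(\gimel)$] There is a $\mu$-adequate inner model.
\item [$(\daleth)$] $\mu=\aleph_0$, and $\mathfrak{b}>\aleph_1$ or $\mathfrak{d}\leq\aleph_2$.
\end{enumerate}
\end{theorem}

Thus $\pos{\aleph_2}{\aleph_1}$ is refuted by CH and also by Martin's axiom.
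It cannot be obtained by proper forcing over a model of CH, whatever large cardinals that model contains.
At any other successor cardinal the positive relation implies that $0^\sharp$ exists.
We do not obtain a ZFC theorem at successors of regular cardinals, and Question \ref{qleft} states what is left open at $\aleph_1$.

Let us describe the proof, with $\kappa=\mu^+$ and $\lambda=\mu^{++}$.
If $\mathfrak{b}_\kappa=\lambda$ then a known coloring of $[\kappa]^2$ can be stepped up directly.
Otherwise there are $\lambda$ eventually different functions from $\kappa$ into $\mu$.
We use them to let each $\alpha\in\lambda$ steer a walk down from each $\xi\in\kappa$, although $\alpha$ does not lie below $\xi$.
Given $A\times B$, we find $\alpha\in A$ and two points of $B$ whose walks merge.
We have no control over the common part of the two walks, but it cancels, and the two initial parts will differ in exactly one marked step.

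Minimal walks are due to Todor\v{c}evi\'{c} \cite{To}.
Our counting of marked steps is a variation on the oscillation along the lower trace, introduced by Moore \cite{Mo} and developed by Rinot and Todor\v{c}evi\'{c} \cite{RT}.
The comparison of functions in Lemma \ref{lemrect} and Section \ref{secsing} is modeled on Shelah's coloring from a scale \cite[Chapter II]{Sh}.
Obtaining eventually different functions from a bound on the canonical functions is classical, see \cite{DL}.

We keep the notation $\kappa=\mu^+$ and $\lambda=\mu^{++}$ throughout, and a subset of $\lambda$ is \emph{large} if its size is $\lambda$.
We write $f\leq^*g$ if $f\leq g$ on an end-segment of the common domain, and similarly for $<^*$.
For regular $\theta$, the cardinals $\mathfrak{b}_\theta$ and $\mathfrak{d}_\theta$ are the least sizes of an unbounded and of a cofinal subset of $({}^\theta\theta,\leq^*)$.
Limit ordinals are even, and $\sup\varnothing=0$.
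For every $\xi\in\kappa$ we fix a one-to-one $e_\xi:\xi\rightarrow\mu$, and for $\nu\in\mu$ we let $D^\xi_\nu=\{\eta\in\xi:e_\xi(\eta)<\nu\}$.

\section{Bounded and unbounded families}

In this section we dispose of the case $\mathfrak{b}_\kappa=\lambda$ and collect the objects which exist in the other case.
We shall use two known theorems.
The first is due to Shelah for uncountable $\theta$ and to Moore for $\theta=\aleph_0$. A uniform proof appears in \cite{RT}.

\begin{theorem}
\label{thmrt} If $\theta$ is regular then there is $d:[\theta^+]^2\rightarrow\theta^+$ such that for all unbounded $X,Y\subseteq\theta^+$ and every $\tau\in\theta^+$ there are $x\in X$ and $y\in Y$ with $x<y$ and $d(x,y)=\tau$.
\end{theorem}

\hfill \qedref{thmrt}

The second comes from Shelah's pcf theory.

\begin{theorem}
\label{thmpcf} Assume that $\mu>\cf(\mu)=\sigma$.
There is an increasing sequence $(\theta_j:j\in\sigma)$ of regular cardinals above $\sigma$, cofinal in $\mu$, such that:
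\begin{enumerate}
\item [$(a)$] $\prod_{j\in\sigma}\theta_j$ has a $<^*$-increasing and cofinal sequence $(s_\xi:\xi\in\kappa)$.
\item [$(b)$] Some $\mathcal{S}\subseteq\prod_{j\in\sigma}\theta_j$ of size $\kappa$ is cofinal under everywhere domination.
\end{enumerate}
\end{theorem}

\pf
Part $(a)$ is \cite[Theorems 2.23 and 2.26]{AM}.
Let $\mathfrak{a}=\{\theta_j:j\in\sigma\}$.
The product is $\lambda$-directed modulo the pcf ideal $J_{<\lambda}[\mathfrak{a}]$, see \cite[Section 3]{AM}, so some $h$ bounds all the $s_\xi$ modulo this ideal.
Since $h<^*s_\xi$ for some $\xi$, an end-segment of $\mathfrak{a}$ belongs to the ideal.
Replace $\mathfrak{a}$ by this end-segment.
Now $\max{\rm pcf}(\mathfrak{a})=\kappa$, and $(b)$ follows from $\cf(\prod\mathfrak{a},\leq)=\max{\rm pcf}(\mathfrak{a})$, see \cite[Section 4]{AM}.

\hfill \qedref{thmpcf}

If $\mu$ is singular we fix these objects once and for all.
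Let $\mu_j=\max\{\sigma,\sup_{i<j}\theta_i\}$, so $\mu_j<\theta_j$.
For $f,f'\in\prod_{j\in\sigma}\theta_j$ let
$$
\Gamma(f,f')=\sup\{j\in\sigma:f(j)>f'(j)\}.
$$

\begin{lemma}
\label{lemunb} Assume that $\mu$ is singular.
Let $\mathcal{K}$ be a family of nonempty finite subsets of $\kappa$ whose minima are unbounded in $\kappa$.
Then $\{\min_{\xi\in K}s_\xi(j):K\in\mathcal{K}\}$ is unbounded in $\theta_j$ for all sufficiently large $j\in\sigma$.
\end{lemma}

\pf
Otherwise there is $h\in\prod_{j\in\sigma}\theta_j$ such that $h(j)$ bounds this set for unboundedly many $j$.
But some $K\in\mathcal{K}$ satisfies $h<^*s_\xi$ for every $\xi\in K$, a contradiction.

\hfill \qedref{lemunb}

The next lemma is known. We include the argument since it will reappear in Section \ref{secsing}.

\begin{lemma}
\label{lemrect} For every infinite $\mu$ there is $o:[\kappa]^2\rightarrow 2$ which takes both values on $\{(x,y)\in X\times Y:x<y\}$ whenever $X,Y\subseteq\kappa$ are unbounded.
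\end{lemma}

\pf
For regular $\mu$ use Theorem \ref{thmrt}.
For singular $\mu$ let $o(x,y)$ be the parity of $\Gamma(s_x,s_y)$.
By Lemma \ref{lemunb} there is $j_0$ such that for each $j\geq j_0$ we can choose $X_j\in[X]^{\theta_j}$ with $\{s_x(j):x\in X_j\}$ unbounded in $\theta_j$.
Let $h(i)=\sup\{s_x(i):x\in X_j,\ j_0\leq j<i\}$, so $h(i)<\theta_i$.
Choose $y\in Y$ above all the $X_j$ with $h<^*s_y$.
If $j$ is sufficiently large, $x\in X_j$ and $s_x(j)>s_y(j)$, then $\Gamma(s_x,s_y)=j$.
Hence both parities occur.

\hfill \qedref{lemrect}

\begin{proposition}
\label{propsmallb} If $\mathfrak{b}_\kappa=\lambda$ then $\nega{\lambda}{\kappa}$.
\end{proposition}

\pf
Let $(g_\alpha:\alpha\in\lambda)$ be $<^*$-increasing and unbounded in ${}^\kappa\kappa$.
Let $n_\alpha(\xi)$ be the least ordinal above $\xi$ which is closed under $g_\alpha$, and define $c(\alpha,\xi)=o(\xi,n_\alpha(\xi))$.

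Suppose that $A$ is large and $B\in[\kappa]^\kappa$.
The family $\{g_\alpha:\alpha\in A\}$ is unbounded, so for some $\eta\in\kappa$ the set $\{g_\alpha(\eta):\alpha\in A\}$ is unbounded in $\kappa$.
Hence so is $Y=\{n_\alpha(\eta):\alpha\in A\}$.
Given $i\in 2$, find $\xi\in B-\eta$ and $\alpha\in A$ with $\xi<n_\alpha(\eta)$ and $o(\xi,n_\alpha(\eta))=i$.
Then $n_\alpha(\xi)=n_\alpha(\eta)$, so $c(\alpha,\xi)=i$.

\hfill \qedref{propsmallb}

Since $\mathfrak{b}_\kappa\geq\lambda$ always holds, it suffices to prove Theorems \ref{thmsing} and \ref{thmreg} when $\mathfrak{b}_\kappa>\lambda$.
\emph{We assume $\mathfrak{b}_\kappa>\lambda$ in all the constructions below.}

For each $\alpha\in\lambda$ fix a well-ordering $\lhd_\alpha$ of $\alpha$ of type at most $\kappa$.
Let $M^\alpha_\xi$ be the set of ordinals whose place in $\lhd_\alpha$ is below $\xi$, and let $f_\alpha(\xi)$ be the order type of $M^\alpha_\xi$ as a set of ordinals.
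The family $\mathcal{M}=\{M^\alpha_\xi:\alpha\in\lambda,\xi\in\kappa\}$ has size $\lambda$ and is cofinal in $[\lambda]^{\leq\mu}$.

If $\beta<\alpha$ then for club many $\xi$ we have $\beta\in M^\alpha_\xi$ and $M^\alpha_\xi\cap\beta=M^\beta_\xi$, and hence $f_\beta(\xi)<f_\alpha(\xi)$.
Fix $g_0\in{}^\kappa\kappa$ which is $<^*$-above every $f_\alpha$ and above the next-point function of each of these $\lambda$ clubs.
Let $E_0$ be the club of limit ordinals closed under $g_0$.
Each of our clubs contains an end-segment of $E_0$.
Let $\iota_\xi:\kappa\rightarrow\mu$ agree with $e_{g_0(\xi)}$ below $g_0(\xi)$ and vanish elsewhere.
Define $k:\lambda\times\kappa\rightarrow\mu$ by
$$
k(\alpha,\xi)=\iota_{\xi^*}(f_\alpha(\xi^*)),\qquad\text{where }\xi^*=\min(E_0-\xi).
$$
If $\alpha\neq\beta$ then $k(\alpha,\xi)\neq k(\beta,\xi)$ for all sufficiently large $\xi$.
Consequently, for every $a\in[\lambda]^{\leq\mu}$ there is a least $\rho(a)\in\kappa$ such that
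$$
k(\cdot,\xi)\text{ is one-to-one on }a\text{ for every }\xi\geq\rho(a).
$$

We end this section with a way of fixing finitely many values at a time.
Given a function $\phi$ on $\lambda\times\kappa$, a set $A\subseteq\lambda$, an element $\alpha_0\in A$ and a finite $v\subseteq\kappa$, let
$$
A[\alpha_0,v]=\{\alpha\in A:\phi(\alpha,\eps)=\phi(\alpha_0,\eps)\text{ for every }\eps\in v\}.
$$
Call a nonempty set $A$ \emph{$\phi$-tidy} if all these sets are large.

\begin{lemma}
\label{lemtidy} If $\phi$ takes at most $\kappa$ values then every large set has a $\phi$-tidy subset.
\end{lemma}

\pf
There are at most $\kappa$ sets of the form $A[\alpha_0,v]$.
Remove from $A$ those which are not large.
Only $\kappa$ points are removed, so the others remain large.

\hfill \qedref{lemtidy}

\section{Guided walks}

In this section we isolate the property which allows an element of $\lambda$ to direct a walk in $\kappa$, and show that for regular $\mu$ it yields the negative relation.

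Let $C_{\xi+1}=\{\xi\}$, and for a nonzero limit $\xi\in\kappa$ let $C_\xi$ be a club of $\xi$ of order type $\cf(\xi)$.
A \emph{walk} is a sequence $\xi_0>\cdots>\xi_n$ in which $\xi_{l+1}\in C_{\xi_l}$.
Its $l$th \emph{step} leads from $\xi_l$ to $\xi_{l+1}$.
For $l<n$ we let
$$
T_l=\otp(C_{\xi_l}\cap\xi_{l+1}),\qquad \eps_l=\sup\bigcup_{i\leq l}(C_{\xi_i}\cap\xi_{i+1}),
$$
and $\eps_{-1}=0$.
Notice that $T_l<\mu$ and that the $\eps_l$ are non-decreasing.
The \emph{minimal walk} from $\xi$ to $\delta\leq\xi$ is given by $\xi_0=\xi$ and $\xi_{l+1}=\min(C_{\xi_l}-\delta)$, until $\delta$ is reached.
In this walk $C_{\xi_l}\cap\xi_{l+1}=C_{\xi_l}\cap\delta$.

\begin{definition}
\label{defguide} Guides. \newline
Let $p$ be a function with $p(\alpha,\xi)\in C_\xi$ for $\alpha\in\lambda$ and $0<\xi<\kappa$.
\begin{enumerate}
\item [$(\aleph)$] The \emph{$\alpha$-walk} from $\xi$ is given by $\xi_0=\xi$ and $\xi_{l+1}=p(\alpha,\xi_l)$, until $0$ is reached.
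\item [$(\beth)$] For $\eta<\delta\leq\xi$, we say that $\alpha$ \emph{aims at} $[\eta,\delta)$ from $\xi$ if $p(\alpha,\xi)\geq\eta$ and $C_\xi\cap p(\alpha,\xi)\subseteq\delta$.
\item [$(\gimel)$] $p$ is a \emph{guide} if for every large $A$ and every $\eta\in\kappa$ there is $\delta\in(\eta,\kappa)$ with the following property: for each finite $w\subseteq[\delta,\kappa)$, some $\alpha\in A$ aims at $[\eta,\delta)$ from every $\xi\in w$.
\end{enumerate}
\end{definition}

Let $\delta(A,\eta)$ be the least $\delta$ as in $(\gimel)$.
Every larger $\delta$ has the same property.
We shall use the following immediate observation:
\begin{enumerate}
\item [$(*)$] If $\alpha$ aims at $[\eta,\delta)$ from $\xi$ and $C_\xi\cap[\eta,\delta)=\varnothing$, then $p(\alpha,\xi)=\min(C_\xi-\delta)$.
\end{enumerate}

\begin{theorem}
\label{thmwalk} If $\mu$ is regular and there is a guide then $\nega{\lambda}{\kappa}$.
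\end{theorem}

\pf
Call the $l$th step of an $\alpha$-walk \emph{marked} if $T_l>k(\alpha,\eps_{l-1})$.
Let $c(\alpha,\xi)$ be the parity of the number of marked steps in the $\alpha$-walk from $\xi$.

Suppose that $A$ is large and $B\in[\kappa]^\kappa$.
We may assume that $A$ is $k$-tidy.
For each finite $v$ there are at most $\mu$ sets of the form $A[\alpha_0,v]$.
Hence there is a club $E\subseteq\kappa$ such that $\delta(A[\alpha_0,v],\eta)\leq\delta$ whenever $\delta\in E$, $\eta<\delta$, $\alpha_0\in A$ and $v\subseteq\delta$ is finite.

For each $\delta\in E$ of cofinality $\mu$ choose $\xi^\delta\in B$ above $\delta$, and consider the minimal walk from $\xi^\delta$ to $\delta$.
If $\zeta>\delta$ then $|C_\zeta\cap\delta|<\mu$, so every $\eps_l$ of this walk is below $\delta$.
By Fodor's lemma there is a stationary set $S$ of such ordinals $\delta$ on which the number of steps $n$ and the sequence $((T_l,\eps_l):l<n)$ are constant.

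Let $\eps=\eps_{n-1}$.
Fix $\alpha_*\in A$, let $\nu=k(\alpha_*,\eps)$, and choose $a\subseteq A[\alpha_*,\{\eps\}]$ of size $\mu$.
For every $\delta\in S$ above $\rho(a)$ choose $\beta\in C_\delta$ so that $\beta>\eps$, $\beta>\rho(a)$ and $\otp(C_\delta\cap\beta)>\nu$.
Using Fodor's lemma again, find $\delta<\delta'$ in $S$ for which the same $\beta$ was chosen.
Let $\xi=\xi^\delta$ and $\xi'=\xi^{\delta'}$.

Consider the minimal walk from $\xi'$ to $\delta$.
Let $n'$ be the number of its steps, and denote its parameters by $T'_l,\eps'_l$.
Since $\eps<\delta$, its first $n$ steps form the minimal walk from $\xi'$ to $\delta'$.
Thus $n'>n$, and $(T'_l,\eps'_l)=(T_l,\eps_l)$ for $l<n$.
Since $\beta\in C_{\delta'}\cap\delta$, we have $T'_n>\nu$, and the set $L=\{\eps'_l:n\leq l<n'\}$ is contained in $[\beta,\delta)$.

For each $\zeta\in L$ the function $k(\cdot,\zeta)$ is one-to-one on $a$.
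So there is $\alpha_0\in a$ such that $k(\alpha_0,\zeta)\geq T'_l$ for all $\zeta\in L$ and $l<n'$.
Let $v=L\cup\{\eps\}$.
Choose $\eta<\delta$ so large that
$$
\sup(C_\delta\cap\eta)>\max(v)\quad\text{and}\quad\otp(C_\delta\cap\eta)>k(\alpha_0,\zeta)\ \text{ for every }\zeta\in v.
$$
As $\delta\in E$, some $\alpha\in A[\alpha_0,v]$ aims at $[\eta,\delta)$ from every point of the minimal walks from $\xi$ and from $\xi'$ to $\delta$, including $\delta$ itself.

By $(*)$, the $\alpha$-walks from $\xi$ and $\xi'$ follow these minimal walks until they reach $\delta$.
From that point on they coincide.
We compare their marks.
\begin{enumerate}
\item [$(a)$] The first $n$ steps are marked in the same way in both walks.
\item [$(b)$] The walk from $\xi'$ has additional steps, indexed by $n\leq l<n'$.
The step $l=n$ is marked, since $T'_n>\nu=k(\alpha,\eps)$.
The others are not marked, since for them $\eps'_{l-1}\in L$.
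\item [$(c)$] The step which leaves $\delta$ is marked in both walks, since $p(\alpha,\delta)\geq\eta$.
After this step the $\eps$-parameter of both walks is $\sup(C_\delta\cap p(\alpha,\delta))$, so all later steps are marked in the same way.
\end{enumerate}
The walk from $\xi'$ has, therefore, exactly one more marked step.
Hence $c(\alpha,\xi)\neq c(\alpha,\xi')$.

\hfill \qedref{thmwalk}

\section{Successors of regular cardinals}

In this section $\mu$ is regular, and we construct a guide from each assumption of Theorem \ref{thmreg}.
The idea is to have a threshold which separates the values that $\alpha$ takes below the target from those it takes above the target.

\begin{definition}
\label{defbal} Balanced pairs. \newline
A pair of functions $t,u:\lambda\times\kappa\rightarrow\mu$ is \emph{balanced} if for every large $A$ and every $\nu\in\mu$ there is $\delta\in\kappa$ with the following property: for each finite $w\subseteq[\delta,\kappa)$ there is $\alpha\in A$ such that
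$$
\nu<t(\alpha,\xi)\leq u(\alpha,\zeta)\quad\text{for all }\xi,\zeta\in w.
$$
\end{definition}

\begin{lemma}
\label{lembal} If there is a balanced pair then there is a guide.
\end{lemma}

\pf
Let $p(\alpha,\xi)$ be the least $\zeta\in C_\xi$ with $u(\alpha,\zeta)\geq t(\alpha,\xi)$, and let it be $\min(C_\xi)$ if there is none.
Suppose that $A$ is large and $\eta\in\kappa$.
For each $i\in\mu$ choose a large $A_i\subseteq A$ and $\nu_i\in\mu$ so that $u\leq\nu_i$ on $A_i\times D^\eta_i$.
Let $\delta_0>\eta$ be as in Definition \ref{defbal} for all the pairs $(A_i,\nu_i)$, and let $\delta=\delta_0+1$.

Given a finite $w\subseteq[\delta,\kappa)$, let $\zeta_\xi=\min(C_\xi-\delta_0)$ for $\xi\in w$.
Each $C_\xi\cap\eta$ has size less than $\mu$, so all these sets are contained in one $D^\eta_i$.
Apply the definition to $A_i,\nu_i$ and $w\cup\{\zeta_\xi:\xi\in w\}$, and obtain $\alpha\in A_i$.
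For $\xi\in w$ we have $u(\alpha,\zeta)<t(\alpha,\xi)$ for every $\zeta\in C_\xi\cap\eta$, while $u(\alpha,\zeta_\xi)\geq t(\alpha,\xi)$.
Hence $\eta\leq p(\alpha,\xi)\leq\zeta_\xi$, so $\alpha$ aims at $[\eta,\delta)$ from $\xi$.

\hfill \qedref{lembal}

Our first construction applies when the columns of $k$ can be compared by a small family of functions.
Below, \emph{almost all} means all but fewer than $\mu$.

\begin{claim}
\label{clmdom} Assume that there is $\mathcal{D}\subseteq{}^\mu\mu$ of size at most $\kappa$, and that for every $b\in\mathcal{M}$ there is $\eta_b\geq\rho(b)$, so that the following holds:
\begin{enumerate}
\item [$(\star)$] For unboundedly many $\xi\in\kappa$ there is $m\in\mathcal{D}$ such that $k(\alpha,\xi)\leq m(k(\alpha,\eta_b))$ for almost all $\alpha\in b$.
\end{enumerate}
Then there is a balanced pair.
\end{claim}

\pf
Choose a $<^*$-increasing sequence $(m_\zeta:\zeta\in\kappa)$ in ${}^\mu\mu$ so that $m_\zeta(i)\geq i$ for all $\zeta,i$, and every element of $\mathcal{D}$ is $<^*$-below some $m_\zeta$.
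For $b\in\mathcal{M}$ and $\xi\in\kappa$ choose $\xi'\geq\xi$ and $m\in\mathcal{D}$ as in $(\star)$, and then choose $g_b(\xi)>\xi'$ with $m<^*m_{g_b(\xi)}$.
Since $\mathfrak{b}_\kappa>\lambda$, there is $g\in{}^\kappa\kappa$ such that $g(\xi)>\xi$ for all $\xi$ and $g_b\leq^*g$ for all $b$.
Define
\begin{align*}
t(\alpha,\xi)&=\min\{i\in\mu:k(\alpha,\zeta)\leq m_{g(\xi)}(i)\text{ for some }\zeta\in D^{g(\xi)}_i-\xi\},\\
u(\alpha,\xi)&=\sup\{k(\alpha,\eta):\eta\in D^\xi_{k(\alpha,\xi)}\}.
\end{align*}
The first set is not empty, as one can take $\zeta=\xi$ and a large $i$.

Let $A$ be large and $\nu\in\mu$.
Choose $b\in\mathcal{M}$ with $|A\cap b|=\mu$, and $\delta>\eta_b$ such that $g_b\leq g$ on $[\delta,\kappa)$.
It suffices to show that for each $\xi\geq\delta$, almost all $\alpha\in b$ satisfy
$$
\nu<t(\alpha,\xi)\leq k(\alpha,\eta_b)\leq u(\alpha,\xi).
$$
Recall that $k(\cdot,\zeta)$ is one-to-one on $b$ whenever $\zeta\geq\eta_b$.
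If $t(\alpha,\xi)\leq\nu$ then $k(\alpha,\zeta)\leq m_{g(\xi)}(i)$ for some $i\leq\nu$ and $\zeta\in D^{g(\xi)}_\nu-\xi$, and fewer than $\mu$ elements of $b$ satisfy this.
For the second inequality let $\xi',m$ be the objects chosen for $b$ and $\xi$.
For almost all $\alpha\in b$, the ordinal $i=k(\alpha,\eta_b)$ satisfies $\xi'\in D^{g(\xi)}_i$ and $k(\alpha,\xi')\leq m(i)\leq m_{g(\xi)}(i)$.
The third inequality holds whenever $k(\alpha,\xi)>e_\xi(\eta_b)$, hence for almost all $\alpha\in b$.

\hfill \qedref{clmdom}

\begin{claim}
\label{clmtypes} The assumption of Claim \ref{clmdom} holds if $\mathfrak{d}_\mu=\kappa$, if $\mathfrak{b}_\mu>\lambda$, or if there is a $\mu$-adequate inner model.
\end{claim}

\pf
In the first two cases let $\eta_b=\rho(b)$.
For each $b\in\mathcal{M}$ and $\xi\in\kappa$ there is a function in ${}^\mu\mu$ which sends $k(\alpha,\eta_b)$ to $k(\alpha,\xi)$ for every $\alpha\in b$.
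In both cases these $\lambda$ functions are dominated by a family $\mathcal{D}$ of size at most $\kappa$, and $(\star)$ follows.

Now let $W$ be $\mu$-adequate.
Consider quadruples $(\eta,\xi,x,y)$ in which $\eta,\xi\in\kappa$, the sets $x,y\in W$ are bounded subsets of $\kappa$ of the same order type, and $\iota_\eta$ is one-to-one on $x$.
Let $\pi:x\rightarrow y$ be the order isomorphism.
Associate with the quadruple the function which sends $\iota_\eta(\tau)$ to $\iota_\xi(\pi(\tau))$ for $\tau\in x$, and vanishes elsewhere.
Let $\mathcal{D}$ consist of these functions, so $|\mathcal{D}|\leq\kappa$.

Given $b\in\mathcal{M}$, choose $\gamma\in[\kappa,\lambda)$ with $b\subseteq\gamma$.
If $C$ is a club of $\kappa$ then $\{M^\gamma_\xi:\xi\in C\}$ is a club of $[\gamma]^{\leq\mu}$.
Hence $M^\gamma_\xi\in W$ for stationarily many $\xi$.
In particular there is $b'\in W$ with $b\subseteq b'\subseteq\gamma$ and $|b'|\leq\mu$.
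Let $X$ be the set of all $\xi\in E_0-\rho(b')$ such that
$$
b'\subseteq M^\gamma_\xi\in W\quad\text{and}\quad M^\gamma_\xi\cap\alpha=M^\alpha_\xi\ \text{ for every }\alpha\in b'.
$$
This set is stationary.
If $\xi\in X$ then on $b'$ the map $\alpha\mapsto f_\alpha(\xi)$ agrees with the transitive collapse of $M^\gamma_\xi$.
So it is increasing, and its range $x_\xi$ belongs to $W$.
Also $k(\alpha,\xi)=\iota_\xi(f_\alpha(\xi))$, since $\xi\in E_0$.
Let $\eta_b=\min(X)$.
For each $\xi\in X$, the function associated with $(\eta_b,\xi,x_{\eta_b},x_\xi)$ sends $k(\alpha,\eta_b)$ to $k(\alpha,\xi)$ for all $\alpha\in b'$.
This proves $(\star)$.

\hfill \qedref{clmtypes}

In the second construction the comparison is made by the rows.
Suppose that $y_\alpha\in{}^\mu\mu$ is increasing for every $\alpha\in\lambda$, and consider the following statement.
\begin{enumerate}
\item [$(\dagger)$] Let $A$ be large, let $\nu\in\mu$, and for each $\delta\in\kappa$ let $w_\delta\subseteq[\delta,\kappa)$ be finite and nonempty.
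Then there are $\alpha\in A$, $\delta\in\kappa$ and $i\in[\nu,\mu)$ such that $i<k(\alpha,\xi)\leq y_\alpha(i)$ for every $\xi\in w_\delta$.
\end{enumerate}
If $(\dagger)$ holds then $t=k$ and $u(\alpha,\zeta)=y_\alpha(k(\alpha,\zeta))$ form a balanced pair.
Indeed, a failure for $A$ and $\nu$ provides a counterexample $w_\delta$ for every $\delta$.
But the objects given by $(\dagger)$ satisfy $\nu<k(\alpha,\xi)\leq y_\alpha(i)\leq u(\alpha,\zeta)$ for all $\xi,\zeta\in w_\delta$.

\begin{claim}
\label{clmpower} If $\mathfrak{d}_\mu=2^\mu=\lambda$ then some sequence satisfies $(\dagger)$.
\end{claim}

\pf
Let $(\bar{w}^\beta:\beta\in\lambda)$ list all sequences of length less than $\kappa$ of nonempty finite subsets of $\kappa$.
Let $h_{\alpha\beta}(i)=\max_{\xi\in w}k(\alpha,\xi)$, where $w$ is the first term of $\bar{w}^\beta$ on which $k(\alpha,\cdot)$ is everywhere above $i$.
If there is no such term let $h_{\alpha\beta}(i)=0$.
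Since $\mathfrak{d}_\mu>\kappa$, we can choose an increasing $y_\alpha$ such that $y_\alpha\nleq^*h_{\alpha\beta}$ for every $\beta<\alpha$.

Let $A,\nu$ and $(w_\delta:\delta\in\kappa)$ be given, and fix $i\in\mu$ for a moment.
Fewer than $\mu$ ordinals $\alpha$ satisfy $\min_{\xi\in w_\delta}k(\alpha,\xi)\leq i$ for every $\delta$, since a set $a$ of $\mu$ such ordinals gives a contradiction at $\delta=\rho(a)$.
So for all but $\mu$ many $\alpha$, the values $\min_{\xi\in w_\delta}k(\alpha,\xi)$ are unbounded in $\mu$.
For a large set of $\alpha\in A$ this is witnessed by the ordinals $\delta$ below one fixed $\delta_0\in\kappa$.
Let $\bar{w}^\beta=(w_\delta:\delta<\delta_0)$ and take such an $\alpha$ above $\beta$.
Any $i\geq\nu$ with $y_\alpha(i)>h_{\alpha\beta}(i)$ is as required.

\hfill \qedref{clmpower}

At $\mu=\aleph_0$ one can do without any bound on the continuum.

\begin{claim}
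\label{clmomega} Let $\mu=\aleph_0$. If $\mathfrak{b}=\aleph_2$ or $\mathfrak{d}=\aleph_2$ then some sequence satisfies $(\dagger)$.
\end{claim}

\pf
For $\alpha\in\omega_2$ and $\gamma\in\omega_1$ let $h_{\alpha\gamma}(i)=\sup\{k(\alpha,\xi):\xi\in D^\gamma_i\}$, a non-decreasing element of ${}^\omega\omega$.
If $\mathfrak{b}=\aleph_2$, let $(z_\alpha:\alpha\in\omega_2)$ be $<^*$-increasing and unbounded, and choose an increasing $y_\alpha$ with $h_{\alpha\gamma}\circ z_\alpha\leq^*y_\alpha$ for all $\gamma$.
If $\mathfrak{d}=\aleph_2$, let $\{z_\beta:\beta\in\omega_2\}$ be dominating, and choose an increasing $y_\alpha$ with $y_\alpha\nleq^*h_{\alpha\gamma}\circ z_\beta$ for all $\gamma$ and all $\beta<\alpha$.
In both cases:
\begin{enumerate}
\item [$(a)$] If $\gamma\in\omega_1$ and $z\in{}^\omega\omega$, then for all sufficiently large $\alpha\in\omega_2$ there are infinitely many $n$ with $h_{\alpha\gamma}(z(n))\leq y_\alpha(n)$.
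\end{enumerate}

Let $A,\nu$ and $(w_\delta:\delta\in\omega_1)$ be given.
Choose an uncountable $Y\subseteq\omega_1$ on which $|w_\delta|$ has a constant value $N$, and let $w_\delta(l)$ be the $l$th element of $w_\delta$.
For each $n\in\omega$ we shall find an uncountable $Y_n\subseteq Y$ and a finite $F_n\subseteq\omega_2$ such that:
\begin{enumerate}
\item [$(b)$] If $\alpha\notin F_n$ then for all sufficiently large $\delta\in Y_n$ we have $k(\alpha,\xi)>n$ for every $\xi\in w_\delta$.
\end{enumerate}
Start with $Y$ and go through the finitely many pairs $(l,i)$ with $l<N$ and $i\leq n$.
If some $\beta\in\omega_2$ satisfies $k(\beta,w_\delta(l))=i$ for uncountably many $\delta$ in the current set, keep only these $\delta$ and put $\beta$ into $F_n$.
Otherwise do nothing.
Let $Y_n$ be the final set.
If $\alpha\notin F_n$ then $k(\alpha,w_\delta(l))\neq i$ for all sufficiently large $\delta\in Y_n$.
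In the first case this is because $k(\alpha,\cdot)$ and $k(\beta,\cdot)$ are eventually different, and in the second case it is immediate.
This proves $(b)$.

Each $\alpha\notin\bigcup_nF_n$ has a single countable bound which serves in $(b)$ for all $n$.
So there are a large $A'\subseteq A$ and $\delta_*\in\omega_1$ such that $k(\alpha,\xi)>n$ whenever $\alpha\in A'$, $n\in\omega$, $\delta\in Y_n-\delta_*$ and $\xi\in w_\delta$.
Choose $\delta_n\in Y_n-\delta_*$ for each $n$, and then $\gamma$ and $z$ so that $w_{\delta_n}\subseteq D^\gamma_{z(n)}$ for all $n$.
By $(a)$ there are $\alpha\in A'$ and $n\geq\nu$ with $h_{\alpha\gamma}(z(n))\leq y_\alpha(n)$.
Then $n<k(\alpha,\xi)\leq y_\alpha(n)$ for every $\xi\in w_{\delta_n}$.

\hfill \qedref{clmomega}

\medskip
\par\noindent\emph{Proof of Theorem \ref{thmreg}}. \newline
By Proposition \ref{propsmallb} we may assume that $\mathfrak{b}_\kappa>\lambda$.
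By Theorem \ref{thmwalk} and Lemma \ref{lembal} it is enough to find a balanced pair.
Claims \ref{clmdom} and \ref{clmtypes} give one in cases $(\beth)$ and $(\gimel)$.
In case $(\aleph)$ either $\mathfrak{d}_\mu=\kappa$, which falls under $(\beth)$, or Claim \ref{clmpower} applies.
In case $(\daleth)$ either $(\beth)$ holds or Claim \ref{clmomega} applies.

\hfill \qedref{thmreg}

\begin{corollary}
\label{coromega} The negative relation $\nega{\aleph_2}{\aleph_1}$ follows from CH and from Martin's axiom.
It holds in every extension of a model of CH by a proper forcing notion.
\end{corollary}

\pf
Martin's axiom implies $\mathfrak{b}=2^{\aleph_0}$, so the first sentence follows from part $(\daleth)$ of Theorem \ref{thmreg}.
A proper forcing notion preserves $\aleph_1$ and the stationarity of the ground model's $[\gamma]^{\leq\aleph_0}$ for every uncountable $\gamma$.
Hence a ground model of CH is $\aleph_0$-adequate in the extension, and part $(\gimel)$ applies.

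\hfill \qedref{coromega}

The argument does not require that $\aleph_2$ be preserved, so the corollary covers proper collapses of large cardinals as well.
We do not know whether the remaining case can occur.

\begin{question}
\label{qleft} Is $\pos{\aleph_2}{\aleph_1}$ consistent with ZFC?
A model of it must satisfy $\mathfrak{b}=\aleph_1$, $\mathfrak{d}>\aleph_2$ and $\mathfrak{b}_{\omega_1}>\aleph_2$, and can have no $\aleph_0$-adequate inner model.
\end{question}

\section{Successors of singular cardinals}
\label{secsing}

In this section $\mu$ is singular, and we use the objects fixed after Theorem \ref{thmpcf}.
The scale will do the work of the family $\mathcal{D}$ of Claim \ref{clmdom}, so a guide exists with no further assumption.
The proof of Theorem \ref{thmwalk} relied on points of cofinality $\mu$, so we shall also need a different coloring.
Both steps are based on the following lemma.

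\begin{lemma}
\label{lemphi} There are $\Phi_{\alpha,\xi}\in\mathcal{S}$, for $\alpha\in\lambda$ and $\xi\in\kappa$, such that for every large $A$ there are $a\in[A]^\mu$ and $\rho_0\in\kappa$ with the following property.
If $w\subseteq[\rho_0,\kappa)$ is finite then for all sufficiently large $j\in\sigma$ and all $(x,y)\in\theta_j\times\theta_{j+1}$ there is $\alpha\in a$ such that
$$
\Phi_{\alpha,\xi}(j)>x\quad\text{and}\quad\Phi_{\alpha,\xi}(j+1)>y\quad\text{for every }\xi\in w.
$$
\end{lemma}

\pf
Apply Theorem \ref{thmrt} to the regular cardinal $\kappa$, and compose the resulting coloring with a map onto $\mu\times\mu$ to obtain $d:[\lambda]^2\rightarrow\mu\times\mu$.
For every large $A$ there is $\beta\in\lambda$ such that $d(\beta,\cdot)$ maps $A-(\beta+1)$ onto $\mu\times\mu$.
Otherwise $\lambda$ many ordinals $\beta$ would omit the same color, contradicting the choice of $d$.

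Let $N(\alpha,\xi,j)$ be the set of all $\beta<\alpha$ such that $k(\beta,\xi)<\mu_j$ and $k(\beta',\xi)\neq k(\beta,\xi)$ for every $\beta'\lhd_\alpha\beta$.
Its size is at most $\mu_j<\theta_j$.
Hence we can choose $\Phi_{\alpha,\xi}\in\mathcal{S}$ so that, for every $j$, we have $\Phi_{\alpha,\xi}(j)>x$ whenever $x<\theta_j$ is a coordinate of $d(\beta,\alpha)$ for some $\beta\in N(\alpha,\xi,j)$.

Given $A$, choose $\beta$ as above and $a\subseteq A-(\beta+1)$ of size $\mu$ which $d(\beta,\cdot)$ maps onto $\mu\times\mu$.
Let $\rho_0=\rho(b)$, where $b$ consists of $\beta$ and all its $\lhd_\alpha$-predecessors for $\alpha\in a$. Notice that $|b|\leq\mu$.
Suppose that $w\subseteq[\rho_0,\kappa)$ is finite and that $\mu_j>k(\beta,\xi)$ for all $\xi\in w$.
Then $\beta\in N(\alpha,\xi,j)\subseteq N(\alpha,\xi,j+1)$ for all $\alpha\in a$ and $\xi\in w$.
So any $\alpha\in a$ with $d(\beta,\alpha)=(x,y)$ is as required.

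\hfill \qedref{lemphi}

\begin{proposition}
\label{propguide} There is a guide.
\end{proposition}

\pf
For $b\in\mathcal{M}$, $\xi\in\kappa$ and $j\in\sigma$ let
$$
P(b,\xi,j)=\{\alpha\in b:k(\alpha,\eta)<\mu_j\text{ for some }\eta\in D^\xi_{\mu_j}-\rho(b)\}.
$$
By the definition of $\rho(b)$, this set has size at most $\mu_j$.
Therefore
$$
h_{b,\xi}(j)=\sup\{\Phi_{\alpha,\xi}(j):\alpha\in P(b,\xi,j)\}
$$
defines an element of $\prod_{j\in\sigma}\theta_j$.
Choose $g_b(\xi)\in\kappa$ with $h_{b,\xi}<^*s_{g_b(\xi)}$.
Since $\mathfrak{b}_\kappa>\lambda$, there is $g\in{}^\kappa\kappa$ such that $g_b\leq^*g$ for every $b\in\mathcal{M}$.

Say that $\eta$ is \emph{flagged} for $(\alpha,\xi)$ at $j$ if
$$
\eta\in D^\xi_{\mu_j},\qquad k(\alpha,\eta)<\mu_j,\qquad\Phi_{\alpha,\xi}(j)>s_{g(\xi)}(j).
$$
Let $r(\alpha,\xi)$ be the supremum of the ordinals which are flagged for $(\alpha,\xi)$ at some $j$.
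Let $p(\alpha,\xi)=\min(C_\xi-r(\alpha,\xi))$ if $r(\alpha,\xi)<\xi$, and $p(\alpha,\xi)=\min(C_\xi)$ otherwise.
If $\eta\leq r(\alpha,\xi)<\delta\leq\xi$ then $\alpha$ aims at $[\eta,\delta)$ from $\xi$.

Let $A$ be large and $\eta\in\kappa$.
We may assume that $k(\cdot,\eta)$ has a constant value $\nu$ on $A$.
Take $a$ and $\rho_0$ from Lemma \ref{lemphi}, and $b\in\mathcal{M}$ with $a\subseteq b$.
Choose $\delta$ above $\eta,\rho_0$ and $\rho(b)$ so that $g_b\leq g$ on $[\delta,\kappa)$.

Suppose that $w\subseteq[\delta,\kappa)$ is finite.
Choose $j_0$ large enough for Lemma \ref{lemphi} to apply to $w$, such that $\nu<\mu_{j_0}$, and such that for every $\xi\in w$ we have $\eta\in D^\xi_{\mu_{j_0}}$ and $h_{b,\xi}(j)\leq s_{g(\xi)}(j)$ for all $j\geq j_0$.
By the lemma there is $\alpha\in a$ with $\Phi_{\alpha,\xi}(j_0)>s_{g(\xi)}(j_0)$ for all $\xi\in w$.

Fix $\xi\in w$.
The ordinal $\eta$ is flagged for $(\alpha,\xi)$ at $j_0$, so $r(\alpha,\xi)\geq\eta$.
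Assume toward contradiction that some $\eta'\geq\rho(b)$ is flagged for $(\alpha,\xi)$ at some $j$.
If $j<j_0$ then $\eta'$ is flagged at $j_0$ as well, so we may assume that $j\geq j_0$.
Then $\alpha\in P(b,\xi,j)$, and hence $\Phi_{\alpha,\xi}(j)\leq h_{b,\xi}(j)\leq s_{g(\xi)}(j)$, a contradiction.
Thus $r(\alpha,\xi)\leq\rho(b)<\delta$.

\hfill \qedref{propguide}

\medskip
\par\noindent\emph{Proof of Theorem \ref{thmsing}}. \newline
By Proposition \ref{propsmallb} we may assume that $\mathfrak{b}_\kappa>\lambda$, so we have the functions $\Phi_{\alpha,\xi}$ and a guide $p$.
For the $l$th step of an $\alpha$-walk $\xi_0>\xi_1>\cdots$ let
$$
\Gamma_l=\Gamma(\Phi_{\alpha,\eps_l},s_{\xi_l}).
$$
This time, call the step \emph{marked} if $\Gamma_l$ is odd, and either $l=0$ or $\Gamma_{l-1}\notin\{\Gamma_l-1,\Gamma_l\}$.
Let $c(\alpha,\xi)$ be the parity of the number of marked steps in the $\alpha$-walk from $\xi$.

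Suppose that $A$ is large and $B\in[\kappa]^\kappa$.
Since $|\mathcal{S}|=\kappa$ we may assume that $A$ is $\Phi$-tidy, and the sets $A[\alpha_0,v]$ below refer to $\Phi$.

\medskip
\noindent\emph{Stage A: the beginning of the walks}.
For every nonzero limit $\tau\in\kappa$ choose $\xi^\tau\in B-\tau$, and let $\xi^\tau_0>\xi^\tau_1>\cdots$ be the minimal walk from $\xi^\tau$ to $\tau$.
Let $m$ be the first index for which $C_{\xi^\tau_m}\cap\tau$ is unbounded in $\tau$.
It exists since the walk ends at $\tau$.
For $l<m$ we have $\eps_l<\tau$.
By Fodor's lemma, $m$ and $(\eps_l:l<m)$ are constant on a stationary set $S$.

Let $v=\{\eps_l:l<m\}$ and fix $\alpha_*\in A$.
Apply Lemma \ref{lemphi} to $A[\alpha_*,v]$, and obtain $a$ and $\rho_0$.
Applying Fodor's lemma once more and shrinking $S$, we find $\beta$ above $\rho_0$ and $\sup(v)$ such that $\beta\in C_{\xi^\tau_m}\cap\tau$ for every $\tau\in S$.
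Let $E$ be a club of $\kappa$ such that $\delta(A[\alpha_0,v\cup L],\eta)\leq\delta$ whenever $\delta\in E$, $\eta<\delta$, $\alpha_0\in a$ and $L\subseteq\delta$ is finite.

\medskip
\noindent\emph{Stage B: merging the walks}.
Let $\gamma$ be the supremum of the first $\mu$ elements of $E$ above $\beta$, and remove from $S$ all ordinals up to $\gamma$.
For $\tau\in S$ consider the minimal walk from $\xi^\tau$ to $\gamma$, and let $N$ be the number of its steps.
It begins with $\xi^\tau_0,\ldots,\xi^\tau_m$, and $N>m$.
From now on $\xi^\tau_l$, for $l<N$, denotes the $l$th point of this walk.

If $l<N-1$ then $\gamma\notin C_{\xi^\tau_l}$, so $C_{\xi^\tau_l}\cap\gamma$ is bounded in $\gamma$.
Moreover, $|C_{\xi^\tau_{N-1}}|<\mu$ since $\mu$ is singular.
Hence there are consecutive elements $\eta<\delta$ of $E\cap(\beta,\gamma)$ such that $C_{\xi^\tau_l}\cap\gamma\subseteq\eta$ for $l<N-1$, and $C_{\xi^\tau_{N-1}}\cap[\eta,\delta)=\varnothing$.
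Let $\xi^\tau_N=\min(C_{\xi^\tau_{N-1}}-\delta)$, so $\xi^\tau_N\leq\gamma$.
Then $\xi^\tau_0>\cdots>\xi^\tau_N$ is an initial segment of the minimal walk to $\delta$, and
\begin{equation}
\label{eqgap}
C_{\xi^\tau_l}\cap[\eta,\delta)=\varnothing\quad\text{for every }l<N.
\end{equation}
The parameters $\eps_l$ of this walk are at most $\eta$, and for $l<m$ they are those of Stage A.

There are only $\mu$ possibilities for $N,\eta,\delta,\xi^\tau_N$ and $(\eps_l:l<N)$.
Shrink $S$ to a set of size $\kappa$ on which they are constant.
Let $n\leq N$ be least such that $\xi^\tau_n$ takes the same value for $\kappa$ many $\tau\in S$, and keep only these $\tau$.
Since $\xi^\tau_m\geq\tau$ we have $n>m$.
Put
$$
L=\{\eps_l:m\leq l<n\},\qquad K^\tau=\{\xi^\tau_l:m\leq l<n\}.
$$
Then $L\subseteq[\beta,\delta)$, because $\beta\in C_{\xi^\tau_m}\cap\delta$.
By the minimality of $n$, the ordinals $\min(K^\tau)$ tend to $\kappa$ as $\tau$ runs through $S$.

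\medskip
\noindent\emph{Stage C: separating two walks}.
By the choice of $a$ and $\rho_0$ there is $j_1$ such that for all $j\geq j_1$ and $(x,y)\in\theta_j\times\theta_{j+1}$ we can choose $\alpha(j,x,y)\in a$ with
$$
\Phi_{\alpha(j,x,y),\eps}(j)>x\quad\text{and}\quad\Phi_{\alpha(j,x,y),\eps}(j+1)>y\quad\text{for every }\eps\in L.
$$
Let $h(i)$ be the supremum of the ordinals $\Phi_{\alpha(j,x,y),\eps}(i)$, over all $\eps\in L$ and all such triples $(j,x,y)$ with $j+1<i$.
There are at most $\mu_i$ of them, so $h\in\prod_{i\in\sigma}\theta_i$.
Shrinking $S$ again to a set of size $\kappa$, we find $j_0\in[j_1,\sigma)$ such that:
\begin{enumerate}
\item [$(i)$] $h(i)\leq s_\xi(i)$ whenever $\tau\in S$, $\xi\in K^\tau$ and $i\geq j_0$.
\item [$(ii)$] For each $l<m$, the value $\Gamma(\Phi_{\alpha_*,\eps_l},s_{\xi^\tau_l})$ does not depend on $\tau\in S$, and it is either below $j_0$ or equal to $\sigma$.
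\end{enumerate}

By Lemma \ref{lemunb} there is an even $j\geq j_0$ such that the ordinals $\min_{\xi\in K^\tau}s_\xi(j+1)$, for $\tau\in S$, are unbounded in $\theta_{j+1}$.
As $\theta_{j+1}$ is regular and greater than $\theta_j$, they remain unbounded on some $S'\subseteq S$ on which $\max_{\xi\in K^\tau}s_\xi(j)$ has a constant value $x$.
Pick $\tau\in S'$, let $y=\max_{\xi\in K^\tau}s_\xi(j+1)$, and let $\alpha_0=\alpha(j,x,y)$.
Then pick $\tau'\in S'$ such that $s_\xi(j+1)\geq\Phi_{\alpha_0,\eps}(j+1)$ for all $\xi\in K^{\tau'}$ and $\eps\in L$.
Using $(i)$ for the coordinates above $j+1$, we see that for every $\eps\in L$,
\begin{equation}
\label{eqgamma}
\Gamma(\Phi_{\alpha_0,\eps},s_\xi)=
\begin{cases}
j+1&\text{if }\xi\in K^\tau,\\
j&\text{if }\xi\in K^{\tau'}.
\end{cases}
\end{equation}

\medskip
\noindent\emph{Stage D: counting the marks}.
Since $\delta\in E$, some $\alpha\in A[\alpha_0,v\cup L]$ aims at $[\eta,\delta)$ from all the points $\xi^\tau_l$ and $\xi^{\tau'}_l$ with $l<n$.
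By \eqref{eqgap} and $(*)$, the $\alpha$-walks from $\xi^\tau$ and $\xi^{\tau'}$ pass through these points and meet at $\xi^\tau_n=\xi^{\tau'}_n$.
They have the same $\eps_l$ for $l<n$, hence for all $l$.

It follows that the two walks have the same $\Gamma_l$ for $l\geq n$.
By $(ii)$ they have the same $\Gamma_l$ for $l<m$, since $\alpha$ and $\alpha_*$ agree on $v$, and none of these values is $j$ or $j+1$.
For $m\leq l<n$, by \eqref{eqgamma}, $\Gamma_l=j+1$ in the first walk and $\Gamma_l=j$ in the second.

Therefore, among the steps $m\leq l<n$, the first walk has exactly one marked step, namely $l=m$, and the second walk has none.
In both walks the step $l=n$ is marked iff $\Gamma_n$ is odd and different from $j+1$.
All other steps are marked in the same way in both walks.
Hence $c(\alpha,\xi^\tau)\neq c(\alpha,\xi^{\tau'})$, and $c$ is not constant on $A\times B$.

\hfill \qedref{thmsing}

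We can now treat all successor cardinals above $\aleph_1$ together.
We use the strong covering theorem for $L$: if $0^\sharp$ does not exist, $\kappa\geq\aleph_2$ is regular and $\gamma\geq\kappa$, then $L\cap[\gamma]^{<\kappa}$ is stationary in $[\gamma]^{<\kappa}$.
See \cite[Chapter VII]{Sh} and \cite{Mi}.

\begin{corollary}
\label{corsharp} If $0^\sharp$ does not exist then $\nega{\kappa^+}{\kappa}$ for every successor cardinal $\kappa>\aleph_1$.
\end{corollary}

\pf
Let $\kappa=\mu^+$.
If $\mu$ is singular use Theorem \ref{thmsing}.
If $\mu$ is regular then $L$ is $\mu$-adequate by strong covering, and Theorem \ref{thmreg} applies.

\hfill \qedref{corsharp}

Finally, Garti asked in \cite{G1} whether ZFC refutes $\pos{\aleph_{\omega_1}}{\aleph_2}$.
He observed there that a negative relation at $\cf(\chi)$ lifts to $\chi$, and this gives the following.

\begin{corollary}
\label{corlift} Assume that $\chi>\cf(\chi)=\mu^+$, and that $\mu$ is singular or satisfies one of the assumptions of Theorem \ref{thmreg}.
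Then $\nega{\chi}{\mu^{++}}$.
In particular, CH and Martin's axiom each imply $\nega{\aleph_{\omega_1}}{\aleph_2}$.
\end{corollary}

\pf
Let $c$ witness $\nega{\lambda}{\kappa}$, and split $\chi$ into $\kappa$ bounded intervals $(I_\xi:\xi\in\kappa)$.
Give the color $c(\alpha,\xi)$ to every pair $(\beta,\alpha)\in I_\xi\times\lambda$.
A subset of $\chi$ of size $\chi$ meets $\kappa$ of the intervals, so a monochromatic product of full size would yield one for $c$.

\hfill \qedref{corlift}

\end{document}
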